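\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\BB{\mathrm{B}}
\def\KK{\mathrm{K}}
\def\MM{\mathrm{M}}
\def\E{\mathrm{E}}
\def\Prim{\mathrm{Prim}}
\def\id{\mathrm{id}}
\def\im{\mathop{\mathrm{Im}}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Maps which are uniform limits of elementary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the maps on a $C^*$-algebra which can be approximated by elementary operators in the operator norm or in the cb-norm. A bounded map on an arbitrary $C^*$-algebra asymptotically commutes with the multiplications by central nets if and only if, for every $\eps>0$, it is within $\eps$ of an elementary operator on each member of a finite closed cover of the primitive spectrum. On prime $C^*$-algebras, on von Neumann algebras and on unital $C^*$-algebras with Hausdorff primitive spectrum, these maps form the norm closure of the elementary operators. On antiliminal prime $C^*$-algebras they form the image of the Haagerup tensor product. For arbitrary $C^*$-algebras we give an exact formula for the distance to the elementary operators. We also determine the centrally trivial derivations and automorphisms of every unital $C^*$-algebra.
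\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra with multiplier algebra $M(A)$. An \textit{elementary operator} on $A$ is a finite sum of maps $x\mapsto axb$ with $a,b\in M(A)$. These operators form an algebra $\E(A)$, and the formula
$$\Theta_A(a\otimes b)(x):=axb$$
defines a contraction $\Theta_A$ from the Haagerup tensor product $M(A)\otimes_h M(A)$ into the completely bounded maps on $A$. Gogi\'c \cite{Gog1} asked which derivations lie in the image of this map, for tensors in $A\otimes_hA$. He proved that they are inner when $A$ is prime, or quasicentral with Hausdorff primitive spectrum.

Behind this lies a general problem, stated explicitly by Gogi\'c and Timoney \cite[Section 1]{GT}: \textit{describe all maps on $A$ which are limits of elementary operators in the operator norm, or in the cb-norm.} For pointwise convergence the answer is due to Magajna \cite{Mag1}: the limits are the bounded maps which preserve ideals. Magajna \cite{Mag2} also showed that, for separable $A$, all such maps are uniform limits only when $A$ is a finite direct sum of homogeneous $C^*$-algebras of finite type. The other results known to us concern maps of a special form, namely derivations \cite{Gog1,Gog2}, automorphisms and skew derivations \cite{Gog3}, and limits of single two-sided multiplications \cite{GT}.

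In this paper we treat arbitrary bounded maps. There is an evident necessary condition. If $T$ is a norm limit of elementary operators and $(z_\alpha)$ is a bounded net in $A$ which asymptotically commutes with each element of $M(A)$, then
\begin{equation}\label{intro}
\sup_{\|x\|\le1}\|T(z_\alpha x)-z_\alpha T(x)\|\to0,\qquad
\sup_{\|x\|\le1}\|T(xz_\alpha)-T(x)z_\alpha\|\to0 .
\end{equation}
Our main result, Theorem \ref{main}, identifies the maps with this property on every $C^*$-algebra.

\medskip
\noindent\textit{A bounded map $T$ on $A$ satisfies \eqref{intro} for all such nets if and only if, for every $\eps>0$, there are ideals $J_1,\dots,J_m$ with zero intersection such that, modulo each $J_i$, the map $T$ is within $\eps$ of an elementary operator.}
\medskip

In particular, \eqref{intro} characterizes the norm closure of $\E(A)$ when $A$ is prime. Suppose for instance that $A$ is separable, simple, unital and infinite dimensional, with ultrapower $A_\omega$. Then a bounded map belongs to $\im\Theta_A$ exactly when it induces a bimodule map on $A_\omega$ over the central sequence algebra $A'\cap A_\omega$. Complete boundedness is part of the conclusion, and no approximation property is assumed.

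The closest earlier results deal with elements in place of maps. They are Hadwin's asymptotic double commutant theorem \cite{Had}, which rests on Voiculescu's theorem, and its relative versions by Hadwin and Shen \cite{HS} and Farah \cite{Far}. They correspond to maps of the form $x\mapsto bx$, and Hadwin's theorem is used in one step of our proof.

Section 3 contains the basic properties of maps satisfying \eqref{intro}. Section 4 is the core of the paper: there we approximate such maps on an ultraproduct of algebras $\BB(H_n)$. In Section 5 we deduce the main theorem and its consequences for prime $C^*$-algebras. Section 6 extends the description of both closures of $\E(A)$ to von Neumann algebras and to unital $C^*$-algebras with Hausdorff primitive spectrum.

For general $A$, central nets do not compare different primitive quotients, and \eqref{intro} is not sufficient. In Section 7 we describe both closures for all $A$ by a distance formula, which is spatial rather than intrinsic.

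In Section 8 we determine the derivations and automorphisms which act trivially on central nets. The examples in Section 9 show that neither the finite family of ideals nor the uniformity in \eqref{intro} can be omitted.

\section{Notation and Preliminaries}

We fix a nonzero $C^*$-algebra $A$ and regard $M(A)$ as a subalgebra of $A^{**}$. Ideals are closed and two-sided. Representations are nondegenerate and are extended to $M(A)$. We write $\BB(X)$ for the bounded linear maps on a Banach space $X$, $\KK(H)$ for the compact operators on a Hilbert space $H$, and $\KK:=\KK(\ell^2)$.

The letter $C$ denotes a $C^*$-subalgebra of $M(A)$ which contains the unit. We let $a\odot b$ be the map $x\mapsto axb$, and put
$$\E_C(A):=\mathrm{span}\{a\odot b:\ a,b\in C\},\qquad \E(A):=\E_{M(A)}(A).$$
If $T\in\BB(A)$ preserves ideals, $T_J$ is the induced map on $A/J$. The function $P\mapsto\|T_P\|=\sup_{\|x\|\le1}\|T(x)+P\|$ is lower semicontinuous on the primitive spectrum $\Prim(A)$, and its supremum is $\|T\|$.

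The amplification of $T$ to $\MM_n(A)$ is denoted by $T^{(n)}$. If $T$ is completely bounded, the map $T\otimes\id$ on $A\otimes\KK$ has norm $\|T\|_{cb}$. The primitive ideals of $A\otimes\KK$ are the ideals $P\otimes\KK$ with $P\in\Prim(A)$, and if $T$ also preserves ideals then
\begin{equation}\label{stab}
\|(T\otimes\id)_{P\otimes\KK}\|=\|T_P\|_{cb}.
\end{equation}

We shall use the following known results.

\begin{itemize}
\item[(M)] (Mathieu \cite[5.4.11]{AM}.) If $A$ is prime, $\Theta_A$ is an isometry for the cb-norm.

\item[(A)] (Archbold, Mathieu and Somerset \cite{AMS}.) If $A$ is antiliminal, then $\|S\|=\|S\|_{cb}$ for all $S\in\E(A)$.

\item[(G)] (Glimm \cite[11.2.1]{Dix}.) Let $D\subseteq\BB(H)$ be a $C^*$-algebra containing the identity. Every state of $D$ which vanishes on $D\cap\KK(H)$ is a weak* limit of vector states.

\item[(H)] (Hadwin \cite{Had}.) Let $D\subseteq\BB(H)$ be a separable $C^*$-algebra containing the identity, and let $b\in\BB(H)$. Suppose that $\|[b,w_n]\|\to0$ for every bounded sequence $(w_n)$ in $\BB(H)$ such that $\|[d,w_n]\|\to0$ for all $d\in D$. Then $b\in D$.

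\item[(D)] (The diagonal argument \cite[Lemma 3.1]{KR}.) Let $\omega$ be a free ultrafilter on $\N$, let $X_n$ be sets and let $f^k_n:X_n\to[0,\infty)$, for $k,n\in\N$. Suppose that for every $m$ there is $(x_n)\in\prod X_n$ with $\lim_\omega f_n^k(x_n)<1/m$ for $k\le m$. Then there is $(x_n)\in\prod X_n$ with $\lim_\omega f^k_n(x_n)=0$ for all $k$.
\end{itemize}

In (H) the space $H$ need not be separable: restrict to a separable reducing subspace on which $C^*(D,b)$ acts faithfully. We also need a simple fact from finite dimensional convexity.

\begin{lemma}\label{convex}
Let $\mathcal L$ be a finite dimensional vector space and let $\Gamma\subseteq\mathcal L^*$ be nonempty, bounded, convex and balanced. Put $N(R):=\sup_{\gamma\in\Gamma}|\gamma(R)|$. Let $\mathcal L_0$ be a subspace, let $T\in\mathcal L$, and put $d:=\inf_{S\in\mathcal L_0}N(T-S)$. Then for $0<r<1$ there is $\gamma\in\Gamma$ with $\gamma|_{\mathcal L_0}=0$ and $\gamma(T)=rd$.
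\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives $\gamma_0\in\mathcal L^*$ with $|\gamma_0|\le N$, $\gamma_0|_{\mathcal L_0}=0$ and $\gamma_0(T)=d$. By the bipolar theorem, $\gamma_0\in\overline\Gamma$. Since $0$ is an interior point of $\Gamma$ relative to its linear span, $r\gamma_0\in\Gamma$.
\end{proof}

\section{Centrally modular maps}

The next definition will be applied to $A$, and also to other $C^*$-algebras on which $C$ acts by multipliers, such as $A^{**}$, $A\otimes\KK$, or $\BB(H)$ for a representation of $C$ on $H$.

\begin{definition}
Let $F\subseteq C$ be finite and let $\delta>0$. An element $z$ is \textit{$(F,\delta)$-central} if $\|z\|\le1$ and $\|[z,c]\|<\delta$ for all $c\in F$. The pair $(F,\delta)$ \textit{controls} a bounded map $T$ \textit{within} $\eps$ if
\begin{equation}\label{control}
\|T(zx)-zT(x)\|\le\eps\|x\|\quad\text{and}\quad\|T(xz)-T(x)z\|\le\eps\|x\|
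\end{equation}
for all $x$ and all $(F,\delta)$-central $z$.

We call $T$ \textit{centrally modular relative to} $C$ if for every $\eps>0$ some pair controls $T$ within $\eps$. We call $T\in\BB(A)$ \textit{completely centrally modular} relative to $C$ if it is completely bounded and $T\otimes\id$ is centrally modular on $A\otimes\KK$ relative to $C\otimes1$. When $C$ is not mentioned, $C=M(A)$.
\end{definition}

Thus $T$ is centrally modular relative to $C$ exactly when \eqref{intro} holds for all bounded nets in $A$ which asymptotically commute with each element of $C$. Sequences suffice if $C$ is separable. These maps form a norm closed subspace of $\BB(A)$ which contains $\E_C(A)$. Note that \eqref{control} implies
\begin{equation}\label{two}
\|T(zxw)-zT(x)w\|\le2\eps\|x\|
\end{equation}
for all $(F,\delta)$-central $z$ and $w$.

The next lemma uses the convexity argument familiar from quasicentral approximate units; compare \cite{Arv,AP,Far}.

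\begin{lemma}\label{bidual}
If $(F,\delta)$ controls $T\in\BB(A)$ within $\eps$, then it controls $T^{**}\in\BB(A^{**})$ within $\eps$.
\end{lemma}

\begin{proof}
Let $z\in A^{**}$ be $(F,\delta)$-central, let $U$ be a convex weak* neighborhood of $z$, and let $K$ be the set of contractions in $U\cap A$. By Goldstine's theorem, $z$ is in the weak* closure of $K$. Define $\Delta:A\to\ell^\infty(F,A)$ by $\Delta(y):=([y,c])_{c\in F}$.

Suppose that $K$ contains no $(F,\delta)$-central element. Then the convex set $\Delta(K)$ misses the open ball of radius $\delta$. Hence there is a functional $\varphi$ of norm one with $\mathrm{Re}\,\varphi\ge\delta$ on $\Delta(K)$. This gives $\|\Delta^{**}(z)\|\ge\delta$, a contradiction.

Therefore $z$ is a weak* limit of $(F,\delta)$-central elements of $A$. Passing to this limit in \eqref{control} proves the required inequalities for $x\in A$. A second weak* limit, in $x$, proves them for $x\in A^{**}$.
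\end{proof}

\begin{lemma}\label{irred}
Let $T\in\BB(A)$ be centrally modular relative to $C$. Then $T$ preserves ideals. For each irreducible representation $\pi:A\to\BB(H)$ there is a unique weak* continuous map $T^\pi$ on $\BB(H)$ with $T^\pi\pi=\pi T$, and:
\begin{itemize}
\item[(i)] $\|T^\pi\|=\|T_{\ker\pi}\|$;
\item[(ii)] every pair which controls $T$ within $\eps$ controls $T^\pi$ within $\eps$;
\item[(iii)] $T^\pi$ is a $\pi(C)'$-bimodule map.
\end{itemize}
\end{lemma}

\begin{proof}
A central projection $p\in A^{**}$ is $(F,\delta)$-central for every pair. By Lemma \ref{bidual}, $T^{**}(px)=pT^{**}(x)$ for all $x\in A^{**}$. Every ideal has the form $A\cap pA^{**}$, so $T$ preserves ideals.

Now let $p$ be the central cover of $\pi$. Identify $pA^{**}$ with $\BB(H)$, and let $T^\pi$ be the restriction of $T^{**}$. Uniqueness and (i) follow from Kaplansky's density theorem, (ii) follows from Lemma \ref{bidual}, and (iii) follows from (ii).
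\end{proof}

The following cut-off construction is standard. What matters for us is that $V$ depends neither on the representation nor on the vector.

\begin{lemma}\label{cut}
For each pair $(F,\delta)$ there is a finite dimensional self-adjoint subspace $V\subseteq C$ with the following property. Whenever $C$ acts unitally on a Hilbert space $H$ and $\xi\in H$, there is a positive $(F,\delta)$-central $z\in\BB(H)$ with $z\xi=\xi$ and $zH\subseteq V\xi$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $V_k$ be the span of the products of at most $k$ elements of $F\cup F^*$, including the empty product $1$. Let $p_k$ be the projection onto $V_k\xi$, and put $q_k:=p_k-p_{k-1}$, where $p_{-1}:=0$. For $c\in F\cup F^*$ we have $cp_k=p_{k+1}cp_k$, and therefore
$$[c,p_k]=q_{k+1}cq_k-q_kcq_{k+1}.$$
The $q_k$ are mutually orthogonal, so $z:=\frac1n\sum_{k=1}^np_k$ satisfies $\|[c,z]\|\le2\|c\|/n$. Take $n$ with $2\|c\|/n<\delta$ for all $c\in F$, and put $V:=V_n$.
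\end{proof}

\section{Centrally modular maps on ultraproducts}

We now show that uniformly controlled maps on a sequence of algebras $\BB(H_n)$ are approximated, along an ultrafilter, by a single elementary operator. No assumption is made on the dimensions or the multiplicities of the representations.

\begin{proposition}\label{ultra}
Let $C$ be a separable unital $C^*$-algebra and let $\pi_n:C\to\BB(H_n)$ be unital representations. Let $T_n$ be uniformly bounded linear maps on $\BB(H_n)$. Suppose that for every $\eps>0$ there is a pair $(F,\delta)$ which controls all $T_n$ within $\eps$. Then for every free ultrafilter $\omega$ on $\N$ and every $\eps>0$ there are $a_1,\dots,a_m,b_1,\dots,b_m\in C$ such that
$$\lim_\omega\Big\|T_n-\sum_{k=1}^m\pi_n(a_k)\odot\pi_n(b_k)\Big\|<\eps.$$
\end{proposition}

\begin{proof}
Let $H$ be the Hilbert space ultraproduct of the $H_n$, and let $B$ be the norm ultraproduct of the $\BB(H_n)$. The algebra $B$ acts faithfully on $H$ and contains all rank one operators, so
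$$\KK(H)\subseteq B\subseteq\BB(H).$$
A bounded sequence of maps $R_n$ on $\BB(H_n)$ induces a map on $B$ of norm $\lim_\omega\|R_n\|$. Let $T$ be induced by $(T_n)$, and replace $C$ by its image in $B$. We have to show that $T$ is in the norm closure of $\E_C(B)$.

An $(F,\delta)$-central element of $B$ is represented by contractions which are $(F,\delta)$-central for $\omega$-almost all $n$. So $T$ is centrally modular relative to $C$. By Lemma \ref{irred}, applied to the identity representation of $B$, it extends to a map on $\BB(H)$, again denoted by $T$. The extension is centrally modular relative to $C$ and is a $C'$-bimodule map, where $C'$ is the commutant in $\BB(H)$.

Let $\mathcal E$ be the norm closure of $\E_C(\BB(H))$, and put
$$J:=C\cap\KK(H),\qquad H_e:=\{\xi\in H:\ J\xi=0\}.$$
The subspace $H_e$ is invariant under $C$ and $C'$. Let $p_e$ be the projection onto it. We treat the compact part of $C$ in Claim 1 and the subspace $H_e$ in Claims 2 and 3. Claim 4 joins the two parts.

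\medskip
\textit{Claim 1.} For $e\in J$ the maps $x\mapsto eT(x)$ and $x\mapsto T(x)e$ belong to $\mathcal E$.

It suffices to treat the first map, since the same argument applies to $x\mapsto T(x^*)^*$. As a $C^*$-algebra of compact operators, $J$ is the closed span of its minimal projections. So let $e=q$ be a minimal projection of $J$. Then $qH$ is finite dimensional and $qCq=\C q$. Hence $qC''q=\C q$ and $C'q=\BB(qH)$.

Fix $a\in C$ and consider the map $y\mapsto qT(ay)$ on $q\BB(H)=\BB(H,qH)$. It commutes with left multiplication by $C'$, so it is a left $\BB(qH)$-module map. Consequently there is $b_a\in\BB(H)$ such that
\begin{equation}\label{row}
qT(ay)=yb_a,\quad\text{for all }y\in q\BB(H).
\end{equation}
Suppose that $(F,\delta)$ controls $T$ within $\eps$. If $w\in\BB(H)$ is $(F,\delta)$-central, then
$$\|y[w,b_a]\|=\|qT(ayw)-qT(ay)w\|\le\eps\|a\|\|y\|$$
for all $y\in q\BB(H)$, so $\|[w,b_a]\|\le\eps\|a\|$. As $\eps$ is arbitrary, (H) gives $b_a\in C$.

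The ideal of $C$ generated by $q$ has a quasicentral approximate unit. After a small perturbation we obtain an $(F,\delta)$-central element of the form $z=\sum_{s=1}^la_sqc_s$, with $a_s,c_s\in C$, such that $\|qz-q\|<\eps$. Then
$$\|qT(x)-qT(zx)\|\le\eps(\|T\|+1)\|x\|.$$
By \eqref{row}, $qT(zx)=\sum_sqc_sxb_{a_s}$, which is an elementary operator with coefficients in $C$. This proves the claim.

\medskip
\textit{Claim 2.} Let $\xi\in H_e$ and let $L\subseteq H$ be a separable closed $C$-invariant subspace. There is a partial isometry $v\in C'$ with initial space $\overline{C\xi}$ and final space orthogonal to $L$.

We may assume that $\|\xi\|=1$. The state $c\mapsto\langle c\xi,\xi\rangle$ vanishes on $J$, so it extends to a state of $C+\KK(H)$ which vanishes on $\KK(H)$. Choose dense sequences $(c_k)$ in $C$ and $(\lambda_k)$ in $L$. By (G), any finite number of the equations
$$\|\zeta\|=1,\qquad\langle c_k\zeta,\zeta\rangle=\langle c_k\xi,\xi\rangle,\qquad\langle\zeta,\lambda_k\rangle=0\qquad(k\in\N)$$
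can be solved, with arbitrarily small error, by a unit vector $\zeta\in H$. By (D), applied to the unit balls of the $H_n$, they have an exact common solution $\zeta$. Define $v(c\xi):=c\zeta$ for $c\in C$, and $v:=0$ on $(C\xi)^\perp$. This operator has the required properties.

\medskip
\textit{Claim 3.} For a bounded map $R$ on $\BB(H)$ put $N(R):=\sup_{\|x\|\le1}\|p_eR(x)p_e\|$. For every $\eps>0$ there is $S\in\E_C(\BB(H))$ with $N(T-S)<3\eps$.

Let $(F,\delta)$ control $T$ within $\eps$, and let $V$ be given by Lemma \ref{cut}. Put
$$\mathcal L_0:=\mathrm{span}\{a\odot b:\ a,b\in V\},\qquad\mathcal L:=\mathcal L_0+\C T.$$
Let $\Gamma$ be the set of functionals on $\mathcal L$ of the form $R\mapsto\langle R(x)\xi,\eta\rangle$, where $x\in\BB(H)$ and $\xi,\eta\in H_e$ have norm at most one. This set is bounded and balanced, and $N(R)=\sup_{\gamma\in\Gamma}|\gamma(R)|$ for $R\in\mathcal L$.

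We check that $\Gamma$ is convex. Take two triples $(x_i,\xi_i,\eta_i)$ and numbers $t_i\ge0$ with $t_1+t_2=1$. Let $v_1,u_1\in C'$ be the projections onto $\overline{C\xi_1}$ and $\overline{C\eta_1}$. By Claim 2 there are partial isometries $v_2,u_2\in C'$, with initial spaces $\overline{C\xi_2}$ and $\overline{C\eta_2}$, such that $v_1v_2=u_1u_2=0$. Put
$$x:=\sum_iu_ix_iv_i^*,\qquad\xi:=\sum_it_i^{1/2}v_i\xi_i,\qquad\eta:=\sum_it_i^{1/2}u_i\eta_i.$$
These have norm at most one, and $\xi,\eta\in H_e$. Every $R\in\mathcal L$ is a $C'$-bimodule map, so
$$\langle R(x)\xi,\eta\rangle=\sum_i\langle R(x_i)v_i^*\xi,u_i^*\eta\rangle=\sum_it_i\langle R(x_i)\xi_i,\eta_i\rangle.$$
Thus $\Gamma$ is convex.

Let $d:=\inf_{S\in\mathcal L_0}N(T-S)$ and $0<r<1$. Lemma \ref{convex} provides a triple $(x,\xi,\eta)$ with
$$\langle T(x)\xi,\eta\rangle=rd\quad\text{and}\quad\langle axb\xi,\eta\rangle=0\quad(a,b\in V).$$
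So $xV\xi$ is orthogonal to $V\eta$. Let $z$ and $w$ be the operators which Lemma \ref{cut} assigns to $\eta$ and $\xi$, respectively. Then $zxw=0$, and \eqref{two} gives
$$rd=\langle zT(x)w\xi,\eta\rangle\le\|zT(x)w-T(zxw)\|\le2\eps.$$
Hence $d\le2\eps$, which proves the claim.

\medskip
\textit{Claim 4.} Let $S$ be as in Claim 3 and put $R:=T-S$. There is $e\in J$ such that $\|(1-e)R(x)(1-e)\|\le3\eps\|x\|$ for all $x\in B$.

Let $(e_k)_{k\in\N}$ be an approximate unit of $J$ consisting of positive contractions, with $e_k=0$ if $J=0$. Suppose that no $e_k$ has the stated property. Then there are contractions $x_k\in B$, and vectors $\xi_k,\eta_k$ in the image of the unit ball of $H$ under $1-e_k$, such that $|\langle R(x_k)\xi_k,\eta_k\rangle|>3\eps$. For fixed $j$, both $\|e_j\xi_k\|$ and $\|e_j\eta_k\|$ are at most $\|e_j(1-e_k)\|$, which tends to $0$ as $k\to\infty$.

On $B$, the map $R$ is induced by a sequence of maps on the algebras $\BB(H_n)$. We may therefore apply (D) to the products of the unit balls of $\BB(H_n)$, $H_n$ and $H_n$. It yields $x\in B$ and $\xi,\eta\in H$, of norm at most one, with
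$$|\langle R(x)\xi,\eta\rangle|\ge3\eps\quad\text{and}\quad e_j\xi=e_j\eta=0\quad(j\in\N).$$
Then $\xi,\eta\in H_e$, which contradicts $N(R)<3\eps$.

\medskip
To finish the proof, write
$$T(x)-(1-e)R(x)(1-e)=S(x)+eR(x)+R(x)e-eR(x)e.$$
By Claim 1 the right hand side defines an element of $\mathcal E$. By Claim 4 the distance from $T|_B$ to $\E_C(B)$ is therefore at most $3\eps$, and $\eps$ was arbitrary.
\end{proof}

\section{The main theorem and prime $C^*$-algebras}

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra, let $C\subseteq M(A)$ be a $C^*$-subalgebra containing the unit, and let $T\in\BB(A)$. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is centrally modular relative to $C$;
\item[(ii)] $T$ preserves ideals, and for every $\eps>0$ there are $S_1,\dots,S_m\in\E_C(A)$ such that $\Prim(A)$ is covered by the closed sets
$$X_i:=\{P\in\Prim(A):\ \|(T-S_i)_P\|\le\eps\};$$
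\item[(iii)] for every $\eps>0$ there are $S_1,\dots,S_m\in\E_C(A)$ and ideals $J_1,\dots,J_m$ with $J_1\cap\dots\cap J_m=0$ such that
$$\|(T-S_i)(x)+J_i\|\le\eps\|x\|\qquad(x\in A,\ 1\le i\le m).$$
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. By Lemma \ref{irred}, $T$ preserves ideals. Countably many pairs $(F,\delta)$ suffice to verify (i), so after replacing $C$ by a subalgebra we may assume that $C$ is separable. Let $(S_k)$ be a norm dense sequence in $\E_C(A)$.

Suppose that (ii) fails for some $\eps$. Then for each $n$ there is an irreducible representation $\pi_n$ of $A$ such that
$$\|T^{\pi_n}-S_k^{\pi_n}\|>\eps,\quad\text{for all }k\le n.$$
By Lemma \ref{irred} the maps $T^{\pi_n}$ satisfy the hypotheses of Proposition \ref{ultra}. So there is $S\in\E_C(A)$ with $\lim_\omega\|T^{\pi_n}-S^{\pi_n}\|<\eps/2$. Choosing $k$ with $\|S-S_k\|<\eps/2$ gives a contradiction.

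$(ii)\Rightarrow(iii)$. Take $J_i:=\bigcap X_i$, with $J_i:=A$ if $X_i$ is empty.

$(iii)\Rightarrow(i)$. The algebra $A$ embeds isometrically in $\bigoplus_iA/J_i$. Hence a pair which controls each of $S_1,\dots,S_m$ within $\eps$ controls $T$ within $3\eps$.
\end{proof}

\begin{remark}\label{cbrem}
Apply the theorem to $A\otimes\KK$ and use \eqref{stab}. It follows that a completely bounded map is completely centrally modular relative to $C$ if and only if (ii) holds with $\|(T-S_i)_P\|_{cb}$ in place of $\|(T-S_i)_P\|$.
\end{remark}

\begin{theorem}\label{prime}
Let $A$ be a prime $C^*$-algebra, let $C$ be as above, and let $T\in\BB(A)$.
\begin{itemize}
\item[(a)] $T$ is in the norm closure of $\E_C(A)$ if and only if it is centrally modular relative to $C$.
\item[(b)] $T\in\Theta_A(C\otimes_hC)$ if and only if it is completely centrally modular relative to $C$.
\item[(c)] If $A$ is also antiliminal, then $T\in\Theta_A(C\otimes_hC)$ if and only if it is centrally modular relative to $C$.
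\end{itemize}
\end{theorem}

\begin{proof}
In a prime $C^*$-algebra one of the ideals $J_i$ in Theorem \ref{main}\,(iii) must be zero. This proves (a). By (M) and the injectivity of the Haagerup tensor product, $\Theta_A(C\otimes_hC)$ is the cb-norm closure of $\E_C(A)$. So (b) is (a) for the prime $C^*$-algebra $A\otimes\KK$. Finally, (c) follows from (a), because by (A) the two closures coincide.
\end{proof}

Part (c) applies to every infinite dimensional simple unital $C^*$-algebra. On such an algebra, a bounded map satisfying \eqref{intro} has the form
$$T(x)=\sum_{n=1}^\infty a_nxb_n,$$
where $a_n,b_n\in A$ and the series $\sum_na_na_n^*$ and $\sum_nb_n^*b_n$ converge in norm.

The freedom in the choice of $C$ gives a description of $\im\Theta_A$ for all $A$.

\begin{corollary}
Let a $C^*$-algebra $A$ act faithfully on $H=H_0\otimes\ell^2$, as an infinite multiple of a representation on $H_0$. A map on $A$ belongs to $\im\Theta_A$ if and only if it extends to a bounded map on $\BB(H)$ which is centrally modular relative to $M(A)$.
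\end{corollary}

\begin{proof}
The representation is unitarily equivalent to each of its finite multiples. So the norm and the cb-norm agree on $\E_{M(A)}(\BB(H))$. By (M) and Theorem \ref{prime}\,(a), the maps on $\BB(H)$ which are centrally modular relative to $M(A)$ are exactly the maps $\Theta_{\BB(H)}(t)$ with $t\in M(A)\otimes_hM(A)$. Their restrictions to $A$ are the maps $\Theta_A(t)$.
\end{proof}

\begin{question}
Let $A$ be unital and prime. Does the first condition in \eqref{intro}, for all bounded central nets, already imply that $T$ is in the norm closure of $\E(A)$?
\end{question}

\section{$C^*$-algebras with Hausdorff or extremally disconnected primitive spectrum}

In two further situations the operators $S_i$ of Theorem \ref{main} can be glued together. A topological space is \textit{extremally disconnected} if the closure of every open set is open. The $C^*$-algebras whose primitive spectrum has this property are the boundedly centrally closed ones. They include all von Neumann algebras, all $AW^*$-algebras and all local multiplier algebras (see \cite[Chapter 3]{AM}).

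\begin{theorem}\label{glue}
Suppose that $\Prim(A)$ is extremally disconnected, or that $A$ is unital and $\Prim(A)$ is Hausdorff. Then the norm closure of $\E(A)$ is the set of centrally modular maps, and the cb-norm closure of $\E(A)$ is the set of completely centrally modular maps.
\end{theorem}

\begin{proof}
Let $T$ be centrally modular and let $\eps>0$. We look for $S\in\E(A)$ with $\|T-S\|\le\eps$.

Suppose first that $\Prim(A)$ is extremally disconnected, and take $S_i$ and $X_i$ from Theorem \ref{main}\,(ii). The interiors of the members of a finite closed cover have dense union. So the closures of the interiors of the $X_i$ form a cover by clopen sets $Y_i\subseteq X_i$, which we may shrink to a clopen partition. By the Dauns--Hofmann theorem this partition corresponds to central projections $p_i\in M(A)$. Then $S:=\sum_ip_iS_i$ satisfies $\|(T-S)_P\|\le\eps$ for all $P$.

Now suppose that $A$ is unital and $\Prim(A)$ is Hausdorff. For $t\in A\otimes_hA$, the norm of the image of $t$ in $A/P\otimes_hA/P$ depends continuously on $P$, by \cite[Lemma 5.3]{Gog1} (which rests on \cite{Som}). In view of (M), the function $P\mapsto\|R_P\|_{cb}$ is continuous for every $R\in\E(A)$.

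Fix $Q\in\Prim(A)$. The algebra $A/Q$ is simple and unital, so it is finite dimensional or antiliminal. Using (A) in the second case, we find $\mu\ge1$ with $\|R_Q\|_{cb}\le\mu\|R_Q\|$ for all $R\in\E(A)$. Apply Theorem \ref{main}\,(ii) with $\eps':=\eps/(2\mu+2)$. Number the sets so that $X_1,\dots,X_l$ are those which contain $Q$. Since the other sets are closed, $X_1\cup\dots\cup X_l$ is a neighborhood of $Q$.

For $i\le l$ we have $\|(S_i-S_1)_Q\|_{cb}\le2\mu\eps'$. By continuity, $\|(S_i-S_1)_P\|_{cb}\le(2\mu+1)\eps'$ for all $P$ near $Q$. Therefore $\|(T-S_1)_P\|\le\eps$ on a neighborhood of $Q$.

By compactness, $\Prim(A)$ has a finite open cover $(U_j)$, with $R_j\in\E(A)$ such that $\|(T-R_j)_P\|\le\eps$ on $U_j$. Take a partition of unity $(f_j)$ in the center of $A$ subordinate to this cover, and put $S:=\sum_jf_jR_j$.

By Remark \ref{cbrem}, both arguments apply to the cb-norm, with $\mu=1$. The reverse inclusions are clear.
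\end{proof}

\section{The distance to $\E(A)$ on arbitrary $C^*$-algebras}

An elementary operator almost preserves a relation $zxw=0$ whenever $z$ and $w$ almost commute with its coefficients. If $z$ and $w$ are taken from a faithful representation, they can intertwine inequivalent irreducible representations, and this property then determines the closure of $\E(A)$. The formula below is in the spirit of Arveson's distance formula in the Calkin algebra \cite{Arv}.

Let $\pi$ be a representation of $A$ on $H$, and let $\MM_n(A)$ act on $H^n$ through $\pi$. The algebra $C$ acts diagonally on $H^n$. For $T\in\BB(A)$ put
$$\beta_\pi(T):=\inf_{(F,\delta)}\ \sup\|zT^{(n)}(x)w\|.$$
The supremum is taken over all $n$, all \textit{diagonal} contractions $x\in\MM_n(A)$, and all $(F,\delta)$-central $z,w\in\BB(H^n)$ such that $zxw=0$. For completely bounded $T$, define $\beta_\pi^{cb}(T)$ in the same way, allowing all contractions $x\in\MM_n(A)$.

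\begin{theorem}\label{dist}
For every $C^*$-algebra $A$, every representation $\pi$ and every bounded, respectively completely bounded, map $T$ on $A$,
$$\beta_\pi(T)=\inf_{S\in\E_C(A)}\|\pi\circ(T-S)\|,\qquad\beta^{cb}_\pi(T)=\inf_{S\in\E_C(A)}\|\pi\circ(T-S)\|_{cb}.$$
In particular, if $\pi$ is faithful, these numbers are the distances from $T$ to $\E_C(A)$ in the operator norm and in the cb-norm.
\end{theorem}

\begin{proof}
We prove the first formula. For the second, omit the word ``diagonal'' and use cb-norms.

Let $S=\sum_ka_k\odot b_k$ and let $F$ contain all $a_k$ and $b_k$. If $x,z,w$ are as in the definition, then
$$za_kxb_kw=[z,a_k]xb_kw+a_kzx[b_k,w],$$
because $zxw=0$. Hence
$$\|zT^{(n)}(x)w\|\le\|\pi\circ(T-S)\|+\delta\sum_k(\|a_k\|+\|b_k\|).$$
Letting $\delta\to0$ gives $\beta_\pi(T)\le\|\pi\circ(T-S)\|$.

Conversely, fix $(F,\delta)$ and let $V$ be given by Lemma \ref{cut}. Put $\mathcal L_0:=\mathrm{span}\{a\odot b:\ a,b\in V\}$ and $\mathcal L:=\mathcal L_0+\C T$. Let $\Gamma$ consist of the functionals $R\mapsto\langle R^{(n)}(x)\xi,\eta\rangle$ on $\mathcal L$, where $n\in\N$, $x\in\MM_n(A)$ is a diagonal contraction, and $\xi,\eta$ are in the unit ball of $H^n$. This set is bounded and balanced, and taking direct sums shows that it is convex. Moreover, $\sup_{\gamma\in\Gamma}|\gamma(R)|=\|\pi\circ R\|$.

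Let $d:=\inf_{S\in\mathcal L_0}\|\pi\circ(T-S)\|$ and $0<r<1$. By Lemma \ref{convex} there are $n,x,\xi,\eta$ such that $\langle T^{(n)}(x)\xi,\eta\rangle=rd$ and $xV\xi\perp V\eta$. The operators $z,w$ which Lemma \ref{cut} assigns to $\eta,\xi$ satisfy $zxw=0$ and $\|zT^{(n)}(x)w\|\ge rd$. So the supremum belonging to $(F,\delta)$ is at least $d$. Since $\mathcal L_0\subseteq\E_C(A)$, this proves the formula.
\end{proof}

For prime $C^*$-algebras this gives a quantitative form of Theorem \ref{prime}\,(b).

\begin{corollary}
Let $A$ be prime and let $T$ be completely bounded. Let $\kappa(T)$ be the infimum of those $\eps$ for which some pair controls $T\otimes\id$ within $\eps$. Then
$$\tfrac12\kappa(T)\le\inf_{t\in C\otimes_hC}\|T-\Theta_A(t)\|_{cb}\le2\kappa(T).$$
\end{corollary}

\begin{proof}
The first inequality holds because each $\Theta_A(t)$ is completely centrally modular relative to $C$. For the second, let $(F,\delta)$ control $T\otimes\id$ within $\eps$. Put $C_0:=C^*(F,1)$ and choose a cb-norm dense sequence $(S_k)$ in $\E_{C_0}(A)$. If $q_P:A\to A/P$ is the quotient map, the sets
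$$\{P\in\Prim(A):\ \|q_P\circ(T-S_k)\|_{cb}>\|T-S_k\|_{cb}-1/j\}\qquad(j,k\in\N)$$
are open and nonempty. They are dense because $A$ is prime. Since $\Prim(A)$ is a Baire space \cite[3.4.13]{Dix}, there is an irreducible representation $\pi$ on a space $H$ with $\|\pi\circ(T-S)\|_{cb}=\|T-S\|_{cb}$ for all $S\in\E_{C_0}(A)$.

Identify $\BB(H^n)$ with a direct summand of $\MM_n(A)^{**}$. The pair $(F,\delta)$ controls $T^{(n)}$ within $\eps$. By Lemma \ref{bidual} and \eqref{two}, we have $\|zT^{(n)}(x)w\|\le2\eps$ whenever $\|x\|\le1$, the operators $z,w\in\BB(H^n)$ are $(F,\delta)$-central, and $zxw=0$. Now apply Theorem \ref{dist} with $C_0$ in place of $C$.
\end{proof}

\section{Centrally trivial derivations and automorphisms}

In this section $A$ is unital and $C=A$. A bounded net $(z_\alpha)$ in $A$ is \textit{central} if $\|[z_\alpha,a]\|\to0$ for all $a\in A$. We say that $T\in\BB(A)$ is \textit{centrally trivial} if
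$$\|T(z_\alpha)-z_\alpha T(1)\|\to0$$
for every central net. For automorphisms of separable $C^*$-algebras this notion was studied by Phillips \cite{Phi}, who computed the centrally trivial automorphisms for several classes of algebras.

\begin{lemma}\label{ct}
A derivation, or a completely positive map, is centrally modular if and only if it is centrally trivial.
\end{lemma}

\begin{proof}
Centrally modular maps are centrally trivial, as we see by taking $x=1$. For a derivation the converse follows from the Leibniz rule.

Let $T$ be completely positive and centrally trivial. Represent $A$ faithfully and write $T(x)=W^*\rho(x)W$ by Stinespring's theorem. For $z\in A$,
$$\|\rho(z)W-Wz\|^2=\|T(z^*z)-T(z^*)z-z^*T(z)+z^*T(1)z\|.$$
The right hand side tends to $0$ along every central net. Since
$$T(xz)-T(x)z=W^*\rho(x)(\rho(z)W-Wz),$$
we obtain the second condition in \eqref{intro}. The first follows by taking adjoints.
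\end{proof}

By Theorem \ref{prime}\,(c), a completely positive map on a unital antiliminal prime $C^*$-algebra therefore lies in $\im\Theta_A$ exactly when it is centrally trivial. For derivations and $*$-automorphisms we obtain a description with no hypothesis on the ideal structure.

\begin{theorem}\label{ctthm}
Let $T$ be a derivation or a $*$-automorphism of a unital $C^*$-algebra $A$. Then $T$ is centrally trivial if and only if there is a norm compact set $K\subseteq A$ such that for every $P\in\Prim(A)$ the map $T_P$ is implemented by $k+P$ for some $k\in K$. In the case of an automorphism, $k+P$ is required to be unitary.
\end{theorem}

\begin{proof}
If $K$ exists, then passing to the primitive quotients shows that
$$\|T(z)-zT(1)\|\le\sup_{k\in K}\|[k,z]\|\qquad(z\in A).$$
By compactness the right hand side tends to $0$ along central nets.

Conversely, let $T$ be centrally trivial, hence centrally modular. For each $P$ choose an irreducible representation $\pi$ with kernel $P$, on a space $H$, and a unit vector $\eta\in H$. The map $T^\pi$ is a derivation or an automorphism of $\BB(H)$. So it is implemented by an operator $u_P$, which is unitary in the second case. For a derivation, add a scalar to $u_P$ so that $\langle u_P\eta,\eta\rangle=0$, and put $\eta':=\eta$. For an automorphism put $\eta':=u_P^*\eta$. In both cases
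$$u_P\zeta=T^\pi(\zeta\otimes\eta')\eta\qquad(\zeta\in H),$$
where $\zeta\otimes\eta'$ is the operator $\xi\mapsto\langle\xi,\eta'\rangle\zeta$. Consequently, for $S=\sum_ia_i\odot b_i$,
$$\Big\|u_P-\sum_i\langle\pi(b_i)\eta,\eta'\rangle\pi(a_i)\Big\|\le\|(T-S)_P\|.$$
The elements $\sum_i\lambda_ia_i$ with $|\lambda_i|\le\|b_i\|$ form a compact set. Theorem \ref{main}\,(ii) therefore provides finite sets $K_j\subseteq A$, for $j\in\N$, with the following property: for every $P$ there are $k_j\in K_j$ such that $\|u_P-\pi(k_j)\|\le2^{-j}$.

Let $g_j(s):=\min\{1,2^{1-j}/s\}$, with $g_j(0):=1$, and put
$$D_j:=\{d\,g_j(|d|):\ d\in K_{j+1}-K_j\}.$$
The set $D_j$ is finite and its elements have norm at most $2^{1-j}$. Hence
$$K:=\Big\{k+\sum_{j=1}^\infty d_j:\ k\in K_1,\ d_j\in D_j\Big\}$$
is compact. For given $P$, the element $d=k_{j+1}-k_j$ satisfies $\|\pi(d)\|\le2^{1-j}$, so $\pi(d\,g_j(|d|))=\pi(d)$. Summing the telescoping series shows that $u_P\in\pi(K)$.
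\end{proof}

\begin{corollary}
Every centrally trivial derivation or $*$-automorphism of a unital prime $C^*$-algebra is inner. In particular this holds for those in the operator norm closure of $\E(A)$.
\end{corollary}

\begin{proof}
Since $A$ is prime, finitely many nonempty open subsets of $\Prim(A)$ always intersect. So there is a net $(P_\alpha)$ with $\|a+P_\alpha\|\to\|a\|$ for all $a\in A$. Choose $k_\alpha\in K$ implementing $T_{P_\alpha}$, and pass to a subnet with $k_\alpha\to k$. For a derivation we get
$$\|T(x)-[k,x]\|=\lim_\alpha\|T(x)-[k_\alpha,x]+P_\alpha\|=0.$$
For an automorphism the same argument gives $k^*k=kk^*=1$ and $T(x)=kxk^*$.
\end{proof}

For the cb-norm closure, the last assertion of the corollary is due to Gogi\'c \cite[Theorem 4.3]{Gog1}, \cite[Corollary 3.8]{Gog3}. For the first assertion in the separable case compare \cite{Phi}.

\section{Two examples}

The first example shows that the finite cover in Theorem \ref{main} cannot be replaced by a single set. It also shows that Theorem \ref{glue} does not extend to all unital $C^*$-algebras.

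\begin{example}
Let $A$ consist of the sequences $x=(x_n)$ in $\MM_2(\C)$ which converge to a diagonal matrix. Let $E_{i,j}$ be the matrix units, and define a derivation $D$ on $A$ by
$$D(x)_n:=\begin{cases}[E_{1,1},x_n],&n\text{ even},\\0,&n\text{ odd}.\end{cases}$$
Let $J_1$ and $J_2$ be the ideals of sequences which vanish at all even and at all odd places, respectively. Then $J_1\cap J_2=0$. The derivation $D$ is inner modulo $J_1$ and zero modulo $J_2$, so it is centrally modular.

An operator $S\in\E(A)$ induces maps $S_n$ on the coordinates, and the sequence $(S_n(E_{1,2}))$ converges. The corresponding sequence for $D$ alternates between $0$ and $E_{1,2}$. Hence $\|D-S\|\ge1/2$.
\end{example}

The second example uses a map of the kind considered in \cite[Section 2]{Mag2}. It shows that the uniformity in \eqref{intro} is needed even for simple $C^*$-algebras, and that Lemma \ref{ct} fails for completely bounded maps.

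\begin{example}
Let $A=\bigotimes_{n=1}^\infty\MM_2(\C)$ and let $A_k$ be the product of the first $k$ factors. With $p:=E_{1,1}$ and $q:=E_{2,2}$, put
$$e_n:=p^{\otimes n}\otimes q,\qquad f_n:=q^{\otimes n}\otimes p,\qquad T(x):=\sum_{n=1}^\infty e_nxf_n.$$
Both $(e_n)$ and $(f_n)$ are orthogonal sequences of projections, so $T$ is a complete contraction from $A$ into $A^{**}$. If $x$ commutes with the $(k+1)$-th factor, all terms with $n\ge k$ vanish. Hence $T(A)\subseteq A$, and
$$T(zx)=zT(x),\qquad T(xz)=T(x)z\qquad(x\in A_k,\ z\in A_{k+1}'\cap A).$$
Averaging over the unitary group of $A_{k+1}$ shows that every central net $(z_\alpha)$ approaches $A_{k+1}'\cap A$. So $T(z_\alpha x)-z_\alpha T(x)\to0$ and $T(xz_\alpha)-T(x)z_\alpha\to0$ for each fixed $x\in A$.

For $n\ge2$ let $x_n$ be a partial isometry with $x_n^*x_n=f_n$ and $x_nx_n^*=e_n$. Let $z_n$ be the unitary $E_{1,2}+E_{2,1}$ in the $n$-th factor. The sequence $(z_n)$ is central, but $T(x_n)=x_n$ and $T(z_nx_n)=e_nz_nx_n=0$. Thus $T$ is not centrally modular, and its distance from $\E(A)$ is at least $1/2$.
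\end{example}

\end{document}
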